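\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Simplex-avoiding sets beyond finite probes]{Simplex-avoiding sets in two dimensions:\\ bounds beyond finite probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the upper bounds for two three-point avoidance problems. A measurable subset of $\Sphere^2$ without an orthonormal basis has normalized measure at most $(13+3/\pi)/22<0.63432$. The previous bound was $7/11\approx0.63636$, and the new proof needs no computer. The largest upper Banach density of a measurable planar set without a unit equilateral triangle is strictly below the previous bound $9/16$.

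Both earlier bounds come from the linear programs of finite probes. We show that such a program is never sharp on the sphere, and that in the plane it can be sharp only at the conjectured value $1/2$. We also show that no probe in the Moser lattice has value below $9/16$.
\end{abstract}

\maketitle

\section{Introduction}

We consider how large a measurable set can be if it contains no copy of a given equilateral triangle, first on the sphere and then in the plane.

Write $m_\perp(\Sphere^2)$ for the supremum of the normalized measures of subsets of $\Sphere^2$ with no three pairwise orthogonal vectors. Averaging over orthonormal bases bounds it by $2/3$. Our first result is the following.

\begin{theorem}\label{thm:sphere}
The spherical independence density satisfies
\[
m_\perp(\Sphere^2)\le\frac{13}{22}+\frac{3}{22\pi}<0.63432 .
\]
\end{theorem}

The best earlier bound is $7/11\approx0.63636$, found by computer search by Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki~\cite{CDMVZ}. In the other direction, Williams and Constantin~\cite{WC} constructed a set of measure about $0.6049$ and conjectured that it is extremal.

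In the plane, write $m_\Delta(\R^2)$ for the supremum of the upper Banach densities of measurable sets with no unit equilateral triangle. The alternating strips of Erd\H{o}s et al.~\cite{EGMRSS} have density $1/2$, which is conjectured in~\cite{CDMVZ} to be best possible. The upper bound $0.64355$ of~\cite{CSOSV} was lowered to $9/16$ in~\cite{CDMVZ}.

\begin{theorem}\label{thm:plane}
The planar independence density satisfies
\[
m_\Delta(\R^2)<\frac9{16}.
\]
\end{theorem}

The gap given by our proof of Theorem~\ref{thm:plane} is extremely small, and we do not compute it. Neither of the two conjectures is settled here.

The bounds of~\cite{CDMVZ} use the geometric fractional chromatic number method of~\cite{ACMVZ}. It attaches a linear program to a finite configuration $X$, called a probe, and the optimum $\Gamma_\perp(X)$ or $\Gamma_\Delta(X)$ of that program bounds the density. Our arguments improve on the bound of an arbitrary probe.

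\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(a)] Every probe $X\subseteq\RP^2$ satisfies $m_\perp(\Sphere^2)<\Gamma_\perp(X)$.
\item[(b)] Every probe $X\subseteq\R^2$ with $\Gamma_\Delta(X)>1/2$ satisfies $m_\Delta(\R^2)<\Gamma_\Delta(X)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:overview} explains the idea. Sections~\ref{sec:projective} and~\ref{sec:euclidean} prove the two parts of Theorem~\ref{thm:general}, using a lemma from Section~\ref{sec:robust}. Theorems~\ref{thm:sphere} and~\ref{thm:plane} are proved in Sections~\ref{sec:sphere} and~\ref{sec:plane}.

\section{The enlargement method: an informal overview}\label{sec:overview}

A finite probe says something even about sets that do contain forbidden triangles. If a set has density $\delta$ and contains a random triangle with probability $t$, then $\delta\le\Gamma(X)+Ct$, where $C$ depends only on the probe. Above the level $\Gamma(X)$, triangles must therefore appear at a linear rate.

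A measurable triangle-free set, however, can be enlarged at a much lower price. On the sphere, we take its union with a slightly rotated copy. A triangle in the union needs a point that belongs only to the first copy and a point that belongs only to the second. If these two difference sets have small measure $\tau$, the curvature of the orthogonality relation allows only $O(\tau^{4/3})$ orthogonal pairs between them. We gain $\tau$ in density and pay $O(\tau^{4/3})$, so the original density was below $\Gamma(X)$. For a numerical result we need a good value of $C$, and we prove by hand that $\delta\le(7+8t)/11$.

In the plane, the difference between a set and a translate can have small density and still fill a large part of some regions. We rule this out by showing that a nearly extremal set has very little fine structure. In a region with fine structure, a triangle-free set behaves as if it had density at most $1/2$, and an optimal solution of the linear program can be substituted for it at a profit.

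Several ingredients have earlier sources. Using boundary points to improve on a finite configuration goes back to Falconer~\cite{Falconer}. Ibiapina et al.~\cite{Ibiapina} compare a set with a rotated copy in their proof of the double cap conjecture. Lemma~\ref{lem:busemann} is a version of Busemann's intersection inequality~\cite{Busemann}, and the choice of scale in Lemma~\ref{lem:fine} follows Bourgain~\cite{Bourgain}.

\section{Probes for sets with few triangles}\label{sec:robust}

We work either in $\RP^2$, with the group $O(3)$ and the invariant probability measure $\sigma$, or in $\R^2$ with its isometry group. A \emph{frame} is a triple of pairwise orthogonal points of $\RP^2$. A set is \emph{independent} if it contains no frame in the first setting, and no unit equilateral triangle in the second.

A \emph{probe} is a nonempty finite set $X$. For a probability distribution $\gamma$ on the subsets of $X$, put $\overline\gamma(U)=\sum_{Y\supseteq U}\gamma(Y)$. Call $\gamma$ \emph{consistent} if $\overline\gamma(U)=\overline\gamma(V)$ for all congruent $U,V\subseteq X$. Its \emph{density} is then the common value of $\overline\gamma$ on singletons. The number $\Gamma(X)$, written $\Gamma_\perp(X)$ or $\Gamma_\Delta(X)$ according to the setting, is the largest density of a consistent distribution supported on independent sets.

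We use the following facts from~\cite[Sections 3--5]{CDMVZ}. The number $m_\perp(\Sphere^2)$ is the supremum of $\sigma(A)$ over independent Borel sets $A\subseteq\RP^2$. The number $m_\Delta(\R^2)$ is the supremum of the densities of independent Borel sets that are periodic under some lattice. In each setting, the supremum is at most $\Gamma(X)$ for every probe $X$.

A probe is \emph{placed at random} by a Haar-random element of $O(3)$, or, for a periodic planar set, by a Haar-random element of $O(2)$ followed by a uniform translation of the torus. Congruent tuples of points then have the same law. In particular, the subset of $X$ that lands in a given Borel set has a consistent distribution.

\begin{lemma}\label{lem:robust}
For every probe $X$ there is a constant $C_X$ with the following property. If a consistent distribution gives total mass $t$ to the sets that are not independent, then its density is at most $\Gamma(X)+C_Xt$.
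\end{lemma}

\begin{proof}
Let $\gamma$ be the distribution, $n=|X|$ and $\kappa=1/(3n)$. For independent $U$ put $F(U)=\overline\gamma(U)$ and $G(U)=\kappa^{|U|}$, and for all other $U$ put $F(U)=G(U)=0$. Both functions are invariant under congruence. Their M\"obius transforms
\[
\check F(Y)=\sum_{U\supseteq Y}(-1)^{|U\setminus Y|}F(U)
\]
and $\check G(Y)$ vanish unless $Y$ is independent. Since $|F-\overline\gamma|\le t$ and the transform of $\overline\gamma$ is $\gamma\ge0$, we have $\check F\ge-2^nt$. For independent $Y$,
\[
\check G(Y)\ge\kappa^{|Y|}\bigl(2-(1+\kappa)^n\bigr)\ge\kappa^n/2 .
\]
With $s=2^{n+1}\kappa^{-n}t$, the function $(\check F+s\check G)/(1+s)$ is therefore a consistent distribution on independent sets. Hence $\overline\gamma(\{x\})\le(1+s)\Gamma(X)\le\Gamma(X)+s$.
\end{proof}

\section{Enlargement in the projective plane}\label{sec:projective}

For a Borel set $E\subseteq\RP^2$, let $t(E)$ be the probability that a random frame lies in $E$. Let $g_E(x)$ be the normalized length of $E\cap x^\perp$ in the projective line $x^\perp$. The function
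\[
\Psi(s)=s-\frac{\sin\pi s}{\pi}
\]
is strictly increasing and convex on $[0,1]$.

\begin{lemma}\label{lem:busemann}
Every Borel set $E\subseteq\RP^2$ satisfies $\int\Psi(g_E)\,d\sigma\le\sigma(E)^2$.
\end{lemma}

\begin{proof}
The angle $\theta\in[0,\pi/2]$ between two independent uniform points of $\RP^2$ has density $\sin\theta$. For two independent uniform points on a random line, it has density $2/\pi$. Both pairs have rotation-invariant laws. Identifying each line with $\R/\pi\Z$, we get
\[
\sigma(E)^2=\frac1{2\pi}\int_{\RP^2}\iint_{(E\cap x^\perp)^2}|\sin(\phi-\phi')|\,d\phi\,d\phi'\,d\sigma(x).
\]
It suffices to show that the inner integral over $F\times F$ is at least $2(L-\sin L)$ whenever $F\subseteq\R/\pi\Z$ has length $L>0$.

Parametrize the lift of $F$ to $\R$ increasingly by its own measure. This gives a map $\phi\colon\R\to\R$ that carries Lebesgue measure on $[0,L)$ to Lebesgue measure on $F$, with $\phi(r+L)=\phi(r)+\pi$ and $\phi(r+d)-\phi(r)\ge d$ for $d\ge0$. Fix $d\in[0,L]$. The difference $\phi(r+d)-\phi(r)$ lies in $[d,\pi-L+d]$, and its mean over $r\in[0,L)$ is $\pi d/L$. By the concavity of the sine on $[0,\pi]$,
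\[
\int_0^L\sin\bigl(\phi(r+d)-\phi(r)\bigr)\,dr\ge(L-d)\sin d+d\sin(L-d).
\]
Integration over $d\in[0,L]$ gives $2(L-\sin L)$.
\end{proof}

\begin{proposition}\label{prop:enlarge}
Let $A\subseteq\RP^2$ be an independent Borel set with $\sigma(A)\ge1/2$, and let $0<s\le1/6$. There is a Borel set $A^+$ with
\[
\sigma(A^+)=\sigma(A)+\Psi(s)\qquad\text{and}\qquad t(A^+)\le6s\Psi(s).
\]
\end{proposition}

\begin{proof}
Put $\tau=\Psi(s)<1/6$. The function $\rho\mapsto\sigma(\rho A\setminus A)$ is continuous on the connected group $SO(3)$ and vanishes at the identity. Its mean is $\sigma(A)(1-\sigma(A))$, which is at least $2/9$ because $1/2\le\sigma(A)\le2/3$. We can therefore choose $\rho$ so that $D=\rho A\setminus A$ has measure $\tau$. Then $E=A\setminus\rho A$ has measure $\tau$ as well.

Let $A^+=A\cup\rho A$. A frame in $A^+$ lies neither in $A$ nor in $\rho A$, so it has a point in $D$ and a point in $E$. A frame has six ordered pairs, and hence $t(A^+)\le6I$, where $I=\int_Dg_E\,d\sigma$. Jensen's inequality and Lemma~\ref{lem:busemann} give
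\[
\tau\,\Psi(I/\tau)\le\int_D\Psi(g_E)\,d\sigma\le\tau^2=\tau\,\Psi(s).
\]
Thus $I\le s\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Since $m_\perp(\Sphere^2)>1/2$, we need only consider sets $A$ as in Proposition~\ref{prop:enlarge}. Lemma~\ref{lem:robust} and a union bound over the frames of $X$ give $\sigma(A^+)\le\Gamma_\perp(X)+C\,t(A^+)$, where $C\ge1$ depends only on $X$. With $s=1/(12C)$, this yields $\sigma(A)\le\Gamma_\perp(X)-\Psi(s)/2$.
\end{proof}

\section{Enlargement in the Euclidean plane}\label{sec:euclidean}

Fix a probe $X\subseteq\R^2$ with $\Gamma=\Gamma_\Delta(X)>1/2$. In this section, all constants $C,C_0,C_1$ depend only on $X$, and in particular not on the period lattice. Identify $\R^2$ with $\mathbb{C}$ and let $\omega=e^{i\pi/3}$. In expectations, $x$ is a uniform point of the torus and $u$ is an independent uniform unit vector. We write $\av{F}=\E F(x)$. The law of the random triangle $(x,x+u,x+\omega u)$ is invariant under cyclic permutations of its vertices.

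\begin{lemma}\label{lem:mix}
There is $C_0\ge1$ such that all Borel functions $p,q\ge0$ on a torus with $p+q\le1$ satisfy
\[
\av p+\Gamma\av q\le\Gamma+C_0\,\E\bigl[p(x)\,(p+q)(x+u)\,(p+q)(x+\omega u)\bigr].
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a random placement of $X$. Independently, draw an independent set $Y\subseteq X$ from a consistent distribution of density $\Gamma$. Given $\phi$ and $Y$, keep each $z\in X$ independently with probability $p(\phi z)+q(\phi z)\one_Y(z)$. All points of $U\subseteq X$ are kept with probability
\[
\sum_{V\subseteq U}\Pr(V\subseteq Y)\;\E\Bigl[\prod_{z\in V}q(\phi z)\prod_{z\in U\setminus V}p(\phi z)\Bigr].
\]
A congruence between two subsets matches these sums term by term. So the set of kept points has a consistent distribution, of density $\av p+\Gamma\av q$. Each unit triangle of $X$ has a vertex outside $Y$, so the probability that it is kept is at most the expectation in the statement. Now apply Lemma~\ref{lem:robust}.
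\end{proof}

Let $A$ be a periodic independent Borel set of density at least $\Gamma-\varepsilon$, where $0<\varepsilon<\Gamma-1/2$, and let $f=\one_A$. The function
\[
h(z)=\E\bigl[f(z+u)f(z+\omega u)\bigr]
\]
vanishes on $A$. Put $\kappa=1/(14C_0)$ and $S=\{z\notin A:h(z)\le\kappa\}$. These are the points that can be added to $A$ cheaply.

\begin{lemma}\label{lem:cheap}
The density of $S$ is at most $2\varepsilon/\kappa$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mix} with $p=f+\kappa\one_S$ and $q=0$. After expanding the product, the expectation is at most
\[
3\kappa\av{h\one_S}+(3\kappa^2+\kappa^3)\av{\one_S}\le7\kappa^2\av{\one_S}.
\]
Hence $\Gamma-\varepsilon+\kappa\av{\one_S}\le\Gamma+\frac12\kappa\av{\one_S}$.
\end{proof}

For $v\in\R^2$, let $E_v=\{z:f(z)\ne f(z+v)\}$.

\begin{lemma}\label{lem:fine}
If $K\ge1$ is an integer and $|v|\le2^{-K}$, then the density of $E_v$ is at most $C(\varepsilon+K^{-1/4})$.
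\end{lemma}

\begin{proof}
Write $f(z)=\sum_k\hat f(k)e^{ik\cdot z}$. For $0<\rho\le1/2$, let $\xi$ be a Gaussian vector with $\E e^{ik\cdot\xi}=e^{-\rho^2|k|^2}$, and define
\[
a(z)=\E f(z+\xi),\qquad b(z,u)=\frac1\rho\int_0^\rho f(z+e^{is}u)\,ds,
\]
\[
N^2=\E|a(x+\xi)-a(x)|^2+\E|b(x,u)-a(x+u)|^2 .
\]

\emph{Choice of scale.} We claim that
\begin{equation}\label{eq:scale}
N^2\le C\sum_{k\ne0}|\hat f(k)|^2\min\bigl(\rho|k|,(\rho|k|)^{-1}\bigr)^{1/2}.
\end{equation}
By Parseval's identity, the coefficient of $|\hat f(k)|^2$ in $N^2$ is
\[
2e^{-2\rho^2|k|^2}\bigl(1-e^{-\rho^2|k|^2}\bigr)+\E\bigl|M(k,u)-e^{ik\cdot u-\rho^2|k|^2}\bigr|^2,
\]
where $M(k,u)=\rho^{-1}\int_0^\rho\exp(ik\cdot e^{is}u)\,ds$. For $\rho|k|\le1$ this is $O(\rho^2|k|^2)$. For $\rho|k|\ge1$, the Bessel estimate $|J_0(r)|\le r^{-1/2}$ gives
\[
\E|M(k,u)|^2=\frac1{\rho^2}\int_0^\rho\!\!\int_0^\rho J_0\bigl(|k|\,|e^{is}-e^{is'}|\bigr)\,ds\,ds'\le C(\rho|k|)^{-1/2}.
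\]
This proves~\eqref{eq:scale}. The sum of the right side of~\eqref{eq:scale} over $\rho=2^{-1},\dots,2^{-K}$ is bounded by a constant. We fix one of these values of $\rho$ for which $N^2\le C/K$.

\emph{An approximate constraint on $a$.} If $z\in A$, then $b(z,u)+b(z,\omega u)\le1$ for every $u$. The function
\[
F(z,u)=\bigl(a(z+u)+a(z+\omega u)-1\bigr)_+
\]
therefore satisfies $\E[f(x)F(x,u)]\le2N$. Also $\E|F(x-\xi,u)-F(x,u)|\le2N$. It follows that
\begin{equation}\label{eq:pair}
\E[a(x)F(x,u)]=\E[f(x)F(x-\xi,u)]\le4N .
\end{equation}

\emph{Substitution.} Apply Lemma~\ref{lem:mix} with $p=\one_{\{a>1-\theta\}}$ and $q=\one_{\{\theta<a\le1-\theta\}}$, and average over $\theta\in(0,1/2)$. The averages of $p+q/2$ and of $q$ are $a$ and $2\min(a,1-a)$. If $a_1,a_2,a_3$ are the values of $a$ on the random triangle, we obtain
\[
\av a+(2\Gamma-1)\av{\min(a,1-a)}\le\Gamma+2C_0\,\E\ell,
\qquad \ell=\bigl(a_1+\min(a_2,a_3)-1\bigr)_+ .
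\]
Since $\ell^2\le a_3(a_1+a_2-1)_+$, inequality~\eqref{eq:pair} gives $\E\ell\le2N^{1/2}$. Using $\av a=\av f\ge\Gamma-\varepsilon$ and $2\Gamma-1>0$, we conclude that
\[
\sum_k|\hat f(k)|^2\bigl(1-e^{-2\rho^2|k|^2}\bigr)=\av{a(1-a)}\le C(\varepsilon+K^{-1/4}).
\]
The density of $E_v$ is $\sum_k|\hat f(k)|^2|1-e^{ik\cdot v}|^2$. As $|v|\le\rho$, this is at most a constant times the left side.
\end{proof}

We also need the estimate of Strichartz~\cite{Strichartz} and Littman~\cite{Littman} for the uniform probability measure $\nu$ on the unit circle:
\begin{equation}\label{eq:improving}
\|\nu*F\|_{L^3(\R^2)}\le C\|F\|_{L^{3/2}(\R^2)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Suppose that $m_\Delta(\R^2)=\Gamma$, so that a set $A$ as above exists for every small $\varepsilon>0$. At least half of the unit circle around any point of $A$ lies outside $A$. The mean density of $E_u$ is thus at least $\av f\ge1/2$, and we fix a unit vector $w$ for which $E_w$ has density at least $1/2$. Let $R\ge3$ be an integer, $K=R^9$ and $v=2^{-K}w$.

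Put $S'=S\cup(S-v)$. If $z\in E_v\setminus S'$, then one of $h(z),h(z+v)$ is zero and the other exceeds $\kappa$. Hence
\[
\kappa<|h(z)-h(z+v)|\le2(\nu*\one_{E_v})(z).
\]
Let $B_r$ be the disk of radius $r$ around a point $y$. Let $e_r$ be the area of $E_v\cap B_r$, and let $s$ be the area of $S'\cap B_R$. Chebyshev's inequality and~\eqref{eq:improving} give
\begin{equation}\label{eq:recursion}
e_r\le C_1e_{r+1}^2+s\qquad(1\le r<R)
\end{equation}
for some $C_1\ge1$. Call $y$ \emph{good} if $4C_1e_R\le1$ and $4C_1s\le2^{-2^R}$. For good $y$, induction using~\eqref{eq:recursion} shows that $2C_1e_{R-j}\le2^{-2^j}$ for $0\le j<R$. In particular, $e_2\le2^{-2^{R-2}}$. If $z\in E_w\cap B_1$, then $z+jv\in E_v\cap B_2$ for some $0\le j<2^K$. So $E_w\cap B_1$ has area at most $2^{K-2^{R-2}}$ when $y$ is good.

Now choose $y$ uniformly on the torus. Lemmas~\ref{lem:cheap} and~\ref{lem:fine}, together with Markov's inequality, bound the probability that $y$ is not good. This gives
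\[
\frac12\le\av{\one_{E_w}}\le2^{R^9-2^{R-2}}+CR^2\bigl(R^{-9/4}+2^{2^R}\varepsilon\bigr).
\]
Letting $\varepsilon\to0$ and then $R\to\infty$ is a contradiction.
\end{proof}

\section{Sets on the sphere without orthonormal bases}\label{sec:sphere}

To make the argument of Section~\ref{sec:projective} numerical, we prove the following inequality. Its case $t(A)=0$ is the bound $7/11$ of~\cite{CDMVZ}.

\begin{proposition}\label{prop:super}
Every Borel set $A\subseteq\RP^2$ satisfies
\[
\sigma(A)\le\frac{7+8\,t(A)}{11}.
\]
\end{proposition}

We use the $37$ points of Table~\ref{tab:probe}. They are built from the vertices
\[
h_0=(1,1,1),\quad h_1=(1,-1,-1),\quad h_2=(-1,1,-1),\quad h_3=(-1,-1,1)
\]
of a regular tetrahedron. The first three rows are the thirteen rays of Yu and Oh~\cite{YuOh}. The whole set is familiar from the Kochen--Specker construction of Conway and Kochen (see~\cite{Peres}), and it contains the fifteen-point probe of~\cite{CDMVZ}.

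\begin{table}[ht]
\centering
\small
\begin{tabular}{l|lcc}
\hline
point & representative & type & number\\
\hline
$h_i$ & $h_i$ & $(1,1,1)$ & $4$\\
$z_{ij}=z_{lm}$ & $h_i+h_j$ & $(1,0,0)$ & $3$\\
$y_{ij}=y_{ji}$ & $h_l-h_m$ & $(1,1,0)$ & $6$\\
$k_{ij}$ & $h_i+3h_j$ & $(2,1,1)$ & $12$\\
$p_{ijlm}=p_{lmij}$ & $3(h_i-h_l)-(h_j-h_m)$ & $(2,1,0)$ & $12$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{The probe. Here $\{i,j,l,m\}=\{0,1,2,3\}$, and the type gives the coordinates up to scale, order and signs.}
\label{tab:probe}
\end{table}

The points $h$, $y$, $k$ and $z$ are indexed by the vertices, edges, arcs and perfect matchings of the complete graph on $\{0,1,2,3\}$. From $h_i\cdot h_i=3$ and $h_i\cdot h_j=-1$, one checks that
\begin{equation}\label{eq:frames}
\{z_{01},z_{02},z_{03}\},\quad\{z_{ij},y_{ij},y_{lm}\},\quad\{h_i,y_{ij},k_{ij}\},\quad\{z_{il},p_{ijlm},p_{jlmi}\}
\end{equation}
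are frames, and that $p_{ijlm}$ is orthogonal to all three points of
\[
L_{ijlm}=\{z_{il},k_{ij},k_{lm}\}.
\]
We call these twelve triples \emph{lines}. There is one line for each pair of disjoint arcs. The lines form six pairs $L_{ijlm},L_{jlmi}$, one for each directed cycle $i\to j\to l\to m\to i$. The two lines of a pair share their $z$-point, and each $z$-point belongs to two pairs.

Suppose that an arbitrary subset of the probe is \emph{marked}. From now on, the name of a point also denotes the indicator that it is marked, and $n_{ij}=1-k_{ij}$. A vertex, edge, arc or matching is called marked if its point is. A line is \emph{empty} if none of its points is marked. Let $Q$ be the number of empty lines, and put
\[
Q^*=\sum\bigl(e+e'-\tfrac12ee'\bigr),
\]
where the sum runs over the six pairs and $e,e'$ indicate that the two lines of the pair are empty.

We attach charges to the first three types of frames in~\eqref{eq:frames}. Let $Z$ be the number of marked matchings, and let $b(Z)=6,2,2,0$ for $Z=0,1,2,3$. A matching $M$ receives the charge $a_M$ given by
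\[
\begin{array}{c|ccc}
\text{number of marked edges of }M&0&1&2\\ \hline
M\text{ unmarked}&2&0&1\\
M\text{ marked}&0&2&2
\end{array}
\]
and the arc $ij$ receives the charge
\[
w_{ij}=h_iy_{ij}(1+n_{ij})+(1-h_i)(1-y_{ij})n_{ij}.
\]
Let $W_M$ be the sum of $a_M$ and the charges of the four arcs along the edges of $M$, and let $W=\sum_MW_M$.

\begin{lemma}\label{lem:marking}
Every marking satisfies $Q^*\le b(Z)+W$.
\end{lemma}

\begin{proof}
Only the $2(3-Z)$ pairs with an unmarked $z$-point contribute to $Q^*$, and each contributes at most $(e+e'+1)/2$. Thus
\begin{equation}\label{eq:Qstar}
Q^*\le\min\bigl(Q,\ Q/2+3-Z\bigr).
\end{equation}
If $Z=3$, then $Q^*=0$. Three cases remain.

\smallskip
\emph{Case $Z=2$.} Here $Q^*\le3$, so we may assume $W=0$. Then exactly one edge is marked, say $23$, and it belongs to the unmarked matching. From $w_{23}=w_{20}=w_{21}=0$ we get $h_2=0$ and $k_{20}=k_{21}=1$. So two of the four lines through $z_{23}$ are nonempty, and $Q\le2$.

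\smallskip
\emph{Case $Z=0$.} Call a matching \emph{bare} if none of its four arcs is marked, and let $N$ be the number of bare matchings. The arcs of the matching $\{ij,lm\}$ give $(n_{ij}+n_{ji})(n_{lm}+n_{ml})$ empty lines. This number is $4$ for a bare matching and at most $2$ otherwise. By~\eqref{eq:Qstar} we have $Q^*\le6+N$, so it suffices to prove $N\le W$.

This is clear unless some bare matching $M$ has $W_M=0$. Such a matching has an unmarked edge $ij$, and $h_i=h_j=1$. Let $M'$ be another matching. If $M'$ has no marked edge, then $W_{M'}\ge2$. Otherwise its marked edge has an endpoint in $\{i,j\}$. The arc along this edge from that endpoint has charge at least $1$, and it has charge $2$ if $M'$ is bare. Hence $W\ge2+(N-1)$.

\smallskip
\emph{Case $Z=1$.} By~\eqref{eq:Qstar}, it suffices to prove
\begin{equation}\label{eq:goal}
Q\le2+W\quad\text{or}\quad Q\le2W .
\end{equation}
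Let $M_0=\{03,12\}$ be the marked matching, let $M_1=\{01,23\}$ and $M_2=\{02,13\}$, and write $W_r=W_{M_r}$. Then $Q=Q_0+Q_1+Q_2$, where
\begin{gather*}
Q_0=(n_{03}+n_{30})(n_{12}+n_{21}),\\
Q_1=n_{01}n_{23}+n_{10}n_{32},\qquad Q_2=n_{02}n_{13}+n_{20}n_{31}.
\end{gather*}
Since $Q\le8$, we may assume $W\le3$.

Suppose first that one of $M_1,M_2$, say $M_1$, has no marked edge. Then $a_{M_1}=2$, so $M_0$ has no marked edge and $M_2$ has at least one, say $13$. If $i\in\{1,3\}$ and the three arcs leaving $i$ have charge zero, then $h_i=n_{i0}=n_{i2}=0$. When $W=2$ this holds for both values of $i$, so $Q\le1+1+2=2W$. When $W=3$ it holds for at least one, so $Q_0\le2$ and $Q\le6=2W$.

Suppose now that $M_1$ and $M_2$ both have a marked edge. These edges share a vertex, and by symmetry we may take $y_{13}=y_{23}=1$. For $i=1,2$, checking the two values of $h_i$ gives
\[
n_{i3}+n_{i0}\le1+y_{0i}+w_{i3}+w_{i0}-h_i .
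\]
We also have $a_{M_i}=y_{0i}$, $w_{i3}\ge h_i$ and $w_{3i}\ge h_3$. With $s=W_0+h_1+h_2+2h_3$, it follows that
\begin{equation}\label{eq:s}
Q\le2+W+Q_0-s\qquad\text{and}\qquad W\ge s .
\end{equation}
Note that $n_{ij}\le h_i+w_{ij}$ whenever the edge $ij$ is unmarked. There are three possibilities.
\begin{itemize}
\item $Q_0\le2$. If $M_0$ has a marked edge, then $s\ge2\ge Q_0$. If it has none, then $Q_0\le n_{12}+n_{21}+n_{30}\le s$. In both cases~\eqref{eq:s} gives $Q\le2+W$.
\item $Q_0=4$ and $s\ge3$. Then~\eqref{eq:s} gives $Q\le3+W\le2W$.
\item $Q_0=4$ and $s\le2$. Each of the vertices $1,2,3$ that lies on an unmarked edge of $M_0$ adds at least $1$ to $s$, on top of $a_{M_0}$. So both edges of $M_0$ are marked, $W_0=2$, and no vertex is marked. For $r=1,2$, if $W_r=0$, then $M_r$ has an unmarked edge whose two arcs are marked, and $Q_r=0$. Thus $Q_r\le2W_r$ for $r=0,1,2$, and $Q\le2W$.
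\end{itemize}
This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Place the probe at random, and mark the points that land outside $A$. Each point is marked with probability $\beta=1-\sigma(A)$. Let $q_r$ be the probability that a frame has exactly $r$ marked points, so that $q_0=t(A)$ and
\begin{equation}\label{eq:mean}
q_2+2q_3=3\beta-1+q_0 .
\end{equation}
All ordered frames are congruent. In particular, two given orthogonal points are both marked with probability $q_2/3+q_3$.

Consider a pair of lines $L_{ijlm},L_{jlmi}$, with emptiness indicators $e,e'$, and write $p=p_{ijlm}$, $p'=p_{jlmi}$ and $z=z_{il}$. Since $pe\ge p(1-z-k_{ij}-k_{lm})$, we have
\[
\E[pe]\ge\beta-q_2-3q_3,
\]
and the same holds for $p'e'$. Moreover,
\[
pe+p'e'\le e+e'-\tfrac12ee'+\tfrac12pp'(1-z).
\]
This is obvious if $ee'=0$. If $ee'=1$, then $z=0$ and it reads $p+p'\le\frac32+\frac12pp'$. As $\E[pp'(1-z)]=q_2/3$, summing over the six pairs gives
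\[
\E Q^*\ge12\beta-13q_2-36q_3 .
\]

The expected charges are
\[
\E\,b(Z)=2+4q_0-2q_3,\quad
\E\,a_M=2q_0+\tfrac53q_2+2q_3,\quad
\E\,w_{ij}=q_0+\tfrac23q_2+q_3 .
\]
There are three matchings and twelve arcs, so Lemma~\ref{lem:marking} gives
\[
\E Q^*\le2+22q_0+13q_2+16q_3 .
\]
Combining the two bounds with~\eqref{eq:mean}, we find
\[
12\beta\le2+22q_0+26(q_2+2q_3)=78\beta-24+48q_0 .
\]
This says that $\beta\ge(4-8q_0)/11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $A\subseteq\RP^2$ be an independent Borel set with $\sigma(A)\ge1/2$, and let
\[
\tau=\Psi(1/6)=\frac16-\frac1{2\pi}.
\]
Proposition~\ref{prop:enlarge} gives a set $A^+$ of measure $\sigma(A)+\tau$ with $t(A^+)\le\tau$. By Proposition~\ref{prop:super}, $\sigma(A)+\tau\le(7+8\tau)/11$. Therefore
\[
\sigma(A)\le\frac{7-3\tau}{11}=\frac{13}{22}+\frac3{22\pi}.\qedhere
\]
\end{proof}

\section{Planar sets without unit equilateral triangles}\label{sec:plane}

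\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By~\cite[Section 6]{CDMVZ}, there is a fourteen-point probe $X_{14}$ with $\Gamma_\Delta(X_{14})=9/16$. Apply Theorem~\ref{thm:general}(b) to it.
\end{proof}

The probe $X_{14}$ was found by a search in the Moser lattice
\[
\Z+\Z\omega+\Z\eta+\Z\omega\eta,\qquad\eta=\frac{5+i\sqrt{11}}6 .
\]
No further search in this lattice could have proved Theorem~\ref{thm:plane}. D\'ucz~\cite{Ducz} found the analogous obstruction for unit distances by reducing the lattice modulo $2$, and we reduce modulo $4$.

\begin{proposition}\label{prop:moser}
Every probe $X$ in the Moser lattice has $\Gamma_\Delta(X)\ge9/16$.
\end{proposition}

\begin{proof}
The lattice lies in the field $\mathbb{K}=\Q(\omega,\sqrt{33})$. Since $33\equiv1\pmod8$, it is a square in $\Q_2$. So $\mathbb{K}$ embeds in the unramified quadratic extension $\Q_2(\omega)$, and complex conjugation becomes the nontrivial automorphism. Every $\alpha\in\mathbb{K}$ with $|\alpha|=1$ then has norm $1$ and lies in $\Z_2[\omega]$. This applies to $\eta$, so the Moser lattice can be reduced to the sixteen-element ring $T=\Z[\omega]/4$. The congruence $a^2+ab+b^2\equiv1\pmod4$ has six solutions, so every such $\alpha$ reduces to a power of $\omega$.

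Let $H$ be the group of the maps $z\mapsto\omega^jz+c$ and $z\mapsto\omega^j\bar z+c$ of $T$. A congruence between subsets of $X$ can be written as $z\mapsto\alpha z+c$ or $z\mapsto\alpha\bar z+c$, with $\alpha,c\in\mathbb{K}\cap\Z_2[\omega]$ and $|\alpha|=1$. It therefore reduces to an element of $H$. Likewise, every unit triangle reduces to an $H$-image of $\{0,1,\omega\}$.

Consider the nine-element set
\[
Y=\{1,\ 2,\ 3,\ \omega,\ 3+\omega,\ 2\omega,\ 2+2\omega,\ 3\omega,\ 1+3\omega\}\subseteq T.
\]
An $H$-image of $\{0,1,\omega\}$ consists of a pair $c,c+1$ and one of $c+\omega$, $c+1-\omega$. The pair lies in $Y$ only for $c\in\{1,2,3+\omega,3\omega\}$, and in these cases neither third point does. Hence, for uniformly random $g\in H$, the points of $X$ whose reduction lies in $gY$ form an independent set. Its distribution is consistent and has density $9/16$.
\end{proof}

\section{Open problems}

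The exact values remain unknown. The present ranges are
\[
0.6049<m_\perp(\Sphere^2)<0.63432,\qquad\frac12\le m_\Delta(\R^2)<\frac9{16}.
\]

By Theorem~\ref{thm:general}(a), the linear program of a single probe cannot prove the conjecture of Williams and Constantin. The gain from Proposition~\ref{prop:enlarge} is of order $C^{-3}$ when it is combined with an inequality $\sigma(A)\le\Gamma+C\,t(A)$. A search that optimizes $\Gamma$ and $C$ together may therefore improve Theorem~\ref{thm:sphere}.

In the plane, it would be good to have a numerical bound visibly below $9/16$. Theorem~\ref{thm:general}(b) also leaves one possibility for a sharp probe: is there a finite set $X$ with $\Gamma_\Delta(X)=1/2$? By Proposition~\ref{prop:moser}, such a set cannot lie in the Moser lattice.

\end{document}
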